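\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{\bf The exact trade-off between size and truthfulness\\ in the House Allocation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the House Allocation problem, agents rank their acceptable objects, possibly with ties, and each receives at most one object without payment. Krysta, Manlove, Rastegari and Zhang gave a universally truthful Pareto optimal mechanism that approximates a maximum weight matching within $\frac{e}{e-1}$. They proved a lower bound of $\frac{18}{13}$ and asked whether $\frac{e}{e-1}$ is optimal. We show that it is, and that their theorem is the extreme case of a trade-off which we determine completely. Call a mechanism $(\alpha,\eps)$-truthful if the truth always yields at least $\alpha$ times the expected utility of any lie, minus $\eps$. For all $0<\alpha\le1$ and $0\le\eps\le\alpha$ we give a polynomial-time, Pareto optimal, $(\alpha,\eps)$-truthful mechanism that obtains a fraction
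\[F(\alpha,\eps)=1-(\alpha-\eps)\,\alpha^{\alpha/(1-\alpha)}\]
of the maximum weight, even with ties and matroid constraints. This fraction is $1-\frac1e$ at $(1,0)$ and is larger everywhere else. For example, it is $\frac34$ if lying may at most double an agent's utility. Conversely, for fixed $\alpha$, no $(\alpha,\eps)$-truthful mechanism guarantees more than $F(\alpha,\eps)+O(\sqrt{\log n}/n)$ with $n$ unweighted agents and strict preferences. This bound needs none of the assumptions of non-bossiness, envy-freeness or regularity under which the constant $\frac{e}{e-1}$ was previously known to be optimal.
\end{abstract}

\noindent{\bf Keywords:} House allocation problem; Pareto optimal matching; Randomised mechanisms; Truthfulness; Incentive ratio

\section{Introduction}
We consider how to distribute indivisible objects among agents who each want one object, when money cannot be used. Every agent privately ranks a subset of the objects and may be indifferent between some of them. This is the \emph{House Allocation problem} (HA). The designer would like a Pareto optimal matching that serves many agents or, if agents have weights, a large total weight.

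Size conflicts with incentives. A mechanism that seeks a large matching gives popular objects to agents with short lists, so an agent can profit by shortening his list. The classical Random Serial Dictatorship Mechanism (RSDM) \cite{AS98} avoids this by letting the agents choose in a random order. Krysta et al.\ \cite{KMRZ} extended RSDM to ties and weights. Their main theorem states that the extension is universally truthful, Pareto optimal and $\frac{e}{e-1}$-approximate.

Can this ratio be improved? For arbitrary universally truthful Pareto optimal mechanisms, the lower bound in \cite{KMRZ} is $\frac{18}{13}$, and closing the gap is posed there as an open problem. The value $\frac{e}{e-1}$ is known to be optimal in three restricted classes: symmetrisations of truthful, Pareto optimal and non-bossy mechanisms \cite{KMRZ,Ba20}, envy-free mechanisms \cite{BM15}, and weakly truncation robust mechanisms that are also weakly regular \cite{No20}.

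A second question is how much size can be bought by weakening truthfulness. We measure this by $(\alpha,\eps)$-truthfulness (Definition~\ref{def:truth}). The case $\eps=0$ says that the \emph{incentive ratio} \cite{CDZ11} is at most $1/\alpha$. Equivalently, the mechanism is exactly truthful once every lie is detected with probability $1-\alpha$ and a detected liar forfeits his object, a form of probabilistic verification \cite{CESY12}.

\paragraph{Contributions of this paper.}
We answer both questions. The best possible approximation ratio of an $(\alpha,\eps)$-truthful mechanism is exactly $1/F(\alpha,\eps)$.
\begin{enumerate}
\item We give a Pareto optimal $(\alpha,\eps)$-truthful mechanism with ratio $1/F(\alpha,\eps)$ for weighted agents with ties (Theorems~\ref{thm:truth} and~\ref{thm:upper}). At $(1,0)$ we recover the main theorem of \cite{KMRZ}. At every other point the ratio is below $\frac{e}{e-1}\approx1.582$. For $\eps=0$ it is $\frac{27}{19}$ at $\alpha=\frac23$ and $\frac43$ at $\alpha=\frac12$. The result extends to any matroid constraint on agent--object pairs (Corollary~\ref{cor:matroid}).
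\item We prove a matching lower bound for all $(\alpha,\eps)$-truthful mechanisms, Pareto optimal or not (Theorem~\ref{thm:lower}). It uses only unit weights, strict lists drawn from one common order, and lies that shorten a list.
\item In particular we raise the bound $\frac{18}{13}$ to $\frac{e}{e-1}$, which settles the open problem of \cite{KMRZ} (Corollary~\ref{cor:open}). With $n$ agents, no truthful mechanism beats the fraction $1-\frac1e$ by more than $O(\sqrt{\log n}/n)$. Some relaxation of truthfulness is therefore necessary for the improvement in item~1.
\end{enumerate}

\paragraph{Discussion of technical contributions.}
Our mechanism \emph{flattens} each agent with probability $1-\alpha$, which means that his whole list is treated as one tie. It then runs serial dictatorship with ties. A flattened agent can later be moved anywhere within his list, so he obstructs fewer of his successors. The set of objects open to an agent depends neither on his report nor on whether he is flattened, and this bounds the gain from lying. We analyse the mechanism in a matroid whose elements are sets of objects. This makes the trading graphs of \cite{KMRZ} unnecessary and lets us credit flattened agents for their flexibility.

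For the lower bound, the natural candidate is a randomly permuted triangle instance, as used in \cite{KVV90,KMRZ}. However, on that instance the length of an agent's list can be inferred from the other lists, and a truthful mechanism can exploit this (Proposition~\ref{prop:triangle}). We remove about $\log n$ of the lists at random. A present agent can then impersonate a removed one without changing what the others report. We combine the resulting inequalities with multipliers that depend on the removed set, chosen so that the sum telescopes.

\paragraph{Related work.}
The closest lower bound is that of Noda \cite{No20}, who already identified truncation as the source of the constant $1-\frac1e$. His theorem assumes weak regularity as well, and the case $(\alpha,\eps)=(1,0)$ of our bound dispenses with any such side condition. Bogomolnaia and Moulin \cite{BM15} showed that the Probabilistic Serial mechanism (PS) guarantees $1-\frac1e$ and that no envy-free mechanism does better. Our impersonation step is in the spirit of the link between envy-freeness and large-market incentives in \cite{AB19}. Basteck and Ehlers \cite{BE26} bound a different measure of waste for truthful mechanisms.

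Among mechanisms with weaker incentives, PS has incentive ratio $\frac32$ for complete lists \cite{WWZ20}. Afacan et al.\ \cite{ABT20} study equilibria of mechanisms that always return a maximum matching, and Noda \cite{No23} obtains Bayesian incentive compatibility on a restricted domain of utilities. Mixing a truthful mechanism with a manipulable one, which is how we handle $\eps>0$, is the hybrid construction of Mennle and Seuken \cite{MS13}.

Serial dictatorship with ties goes back to Svensson \cite{Sv94}, and the compatibility of size and truthfulness for single ties to \cite{BM04}. Our random order is modelled on the weighted version \cite{AGKM11} of the RANKING algorithm \cite{KVV90}. As in \cite{KMRZ}, we follow the dominance and monotonicity scheme of Devanur et al.\ \cite{DJK13}. Matroid versions of the $1-\frac1e$ guarantee appear in \cite{KZ16,HJPSZ24}.

\paragraph{Organisation of the paper.}
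Section~2 contains the definitions. Section~3 presents a deterministic mechanism, and Section~4 randomises it. Section~5 bounds the approximation ratio from above and Section~6 from below. Section~7 lists open questions.

\section{Definitions and preliminary observations}
An instance $I=(N,O,L,W)$ has agents $N$, objects $O$, weights $w_i>0$ and preference lists $L(i)=(C^i_1\succ_i C^i_2\succ_i\cdots)$. The \emph{indifference classes} $C^i_k$ are disjoint nonempty sets of objects, and an object in $C^i_k$ has \emph{rank} $k$ for $i$. We also write $L(i)$ for the set of objects on the list, which may be empty. We abbreviate $\{1,\dots,k\}$ to $[k]$, and write $X+x$ and $X-x$ for adding and removing one element.

A \emph{matching} $\mu$ gives distinct objects $\mu(i)\in L(i)$ to some of the agents. Its weight $w(\mu)$ is the total weight of these agents, and $w(I)$ is the maximum weight of a matching. Agents prefer any listed object to being unmatched. A matching is \emph{Pareto optimal} if no matching makes some agent better off and none worse off.

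A (randomised) \emph{mechanism} $\phi$ maps each reported instance to a random matching of that instance, and $\phi_i$ denotes the object given to $i$. It is Pareto optimal if all its outputs are. Its \emph{approximation ratio} is the supremum of $w(I)/\E[w(\phi(I))]$ over instances with $w(I)>0$.

\begin{definition}\label{def:truth}
Let $0<\alpha\le1$ and $0\le\eps\le\alpha$. A mechanism is \emph{$(\alpha,\eps)$-truthful} if for every instance, agent $i$, list $L'(i)$ and object $o\in L(i)$, the set $U=\{o'\in L(i):o'\succeq_i o\}$ satisfies
\begin{equation}\label{eq:truth}
\Pr[\phi_i(L)\in U]\ \ge\ \alpha\Pr[\phi_i(L'(i),L(-i))\in U]-\eps .
\end{equation}
\end{definition}

Consider any utility function that respects $L(i)$, lies in $[0,1]$ on $L(i)$, and is $0$ otherwise. It is a nonnegative combination of indicators of such sets $U$, with coefficients summing to at most $1$. So \eqref{eq:truth} implies the same inequality for expected utilities. Conversely, each indicator is a limit of such utility functions.

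A mechanism is \emph{universally truthful} if it is a lottery over deterministic mechanisms in which no lie ever helps. Every such mechanism is $(1,0)$-truthful.

Throughout the paper we put
\[
\zeta=\alpha^{\alpha/(1-\alpha)}\quad(\zeta=1/e\text{ if }\alpha=1),\qquad q=\eps/\alpha,\qquad F(\alpha,\eps)=1-(\alpha-\eps)\zeta .
\]
The inequalities $\alpha\ln\alpha\ge\alpha-1\ge\ln\alpha$ give $1/e\le\zeta<1$ and $\alpha\zeta\le1/e$. The last inequality is strict for $\alpha<1$.

\begin{observation}[\cite{KMRZ}]\label{obs:opt}
Some maximum weight matching is Pareto optimal.
\end{observation}
\begin{proof}
Take a maximum weight matching with the least sum of ranks. A Pareto improvement would either match an extra agent or lower this sum.
\end{proof}

A \emph{claim} is a pair $(i,C)$ with $i\in N$ and $\emptyset\ne C\subseteq O$. A set of claims is \emph{independent} if we can choose one object from the set $C$ of each claim so that the chosen objects are distinct. By the theorem of Edmonds and Fulkerson \cite{EF65}, the subfamilies of a finite set family that have distinct representatives form a matroid. Hence the independent sets of claims form a matroid. Its closure operator $\spn$ has the following standard properties.
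\begin{itemize}
\item[(S1)] $S\subseteq\spn(S)$, and $S\subseteq\spn(S')$ implies $\spn(S)\subseteq\spn(S')$.
\item[(S2)] If $S$ is independent and $c\notin S$, then $S+c$ is independent if and only if $c\notin\spn(S)$.
\item[(S3)] An independent subset of $\spn(S)$ has at most $|S|$ elements.
\end{itemize}

\section{Serial dictatorship with flattening: SDF}
\subsection{Mechanism SDF}
Fix an order $\sigma$ of the agents and a set $D\subseteq N$ of \emph{flattened} agents. The \emph{claim sequence} of an agent $i\notin D$ is $(i,C^i_1),(i,C^i_2),\dots$. That of an agent $i\in D$ is the single claim $f_i=(i,L(i))$. An agent with an empty list has no claims. A matching \emph{realises} a set $S$ of claims if it matches exactly the agents with a claim in $S$, each to an object of his claim.

\begin{algorithm}[ht]
\caption{Serial Dictatorship with Flattening (SDF)}
\KwIn{Instance $I$; order $\sigma$; set $D\subseteq N$}
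$S\leftarrow\emptyset$\;
\For{each agent $i$ in the order $\sigma$}{
add to $S$ the first claim $c$ in the sequence of $i$ for which $S+c$ is independent, if there is one\;}
Return a matching that has the least sum of ranks among those realising $S$\;
\end{algorithm}

Each independence test is a bipartite matching problem, and the last line is a minimum cost matching problem. So SDF runs in polynomial time. For $D=\emptyset$ it is the mechanism SDMT-1 of \cite{KMRZ}, up to the choice of objects within indifference classes.

\subsection{Properties of SDF}
Let $S(i)$ be the set $S$ just before the turn of $i$. The \emph{menu} of $i$ is
\[A_i=\{o\in O: S(i)+(i,\{o\})\text{ is independent}\}.\]
It depends neither on the list of $i$ nor on whether $i\in D$. By the definition of independence, $S(i)+(i,C)$ is independent if and only if $C\cap A_i\neq\emptyset$.

\begin{lemma}\label{lem:menu}
(a) If a matching gives each agent with a claim in $S(i)$ an object of that claim, and gives $o$ to $i$, then $o\in A_i$. In particular, whatever $i$ reports, SDF gives him an object of $A_i$ or nothing.

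(b) If $i$ reports $L(i)$, he is matched if and only if $L(i)\cap A_i\ne\emptyset$. If he is matched and $i\notin D$, he receives a most preferred object of $L(i)\cap A_i$.
\end{lemma}
\begin{proof}
In (a), the matching supplies distinct representatives for $S(i)+(i,\{o\})$. In (b), agent $i$ obtains the first claim in his sequence that meets $A_i$. For $i\notin D$ this is his best indifference class that meets $A_i$.
\end{proof}

\begin{theorem}\label{thm:po}
For every $\sigma$ and $D$, the output $\mu$ of SDF is Pareto optimal.
\end{theorem}
\begin{proof}
Suppose that $\mu'$ is a Pareto improvement on $\mu$. We show by induction along $\sigma$ that $\mu'$ realises the final set $S$. Assume that it treats all agents before $i$ as required. By Lemma~\ref{lem:menu}(a), $\mu'$ gives $i$ an object of $L(i)\cap A_i$ or nothing.

If $i$ has no claim in $S$, then $L(i)\cap A_i=\emptyset$, so $i$ is unmatched in $\mu'$. Otherwise $i$ is matched in $\mu$ and $\mu'(i)\succeq_i\mu(i)$. If $i\in D$, then $\mu'(i)$ belongs to his claim $L(i)$. If $i\notin D$, then $\mu(i)$ is best in $L(i)\cap A_i$, so $\mu'(i)$ lies in the same class as $\mu(i)$.

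Thus $\mu'$ realises $S$ with a smaller sum of ranks than $\mu$, a contradiction.
\end{proof}

\section{Randomised mechanism with weights and ties}
For $y\in[0,1]$ define
\[
g(y)=\Big(\frac{\alpha}{1-(1-\alpha)y}\Big)^{1/(1-\alpha)}\quad\text{if }\alpha<1,\qquad g(y)=e^{y-1}\quad\text{if }\alpha=1 .
\]
In both cases $g$ is strictly increasing, and
\begin{equation}\label{eq:ode}
g(0)=\alpha\zeta,\qquad g(1)=1,\qquad (1-(1-\alpha)y)\,g'(y)=g(y).
\end{equation}

\begin{algorithm}[ht]
\caption{Random SDF with parameters $\alpha$ and $\eps$}\label{alg:random}
With probability $q=\eps/\alpha$, return a Pareto optimal matching of maximum weight and stop\;
\For{each agent $i$, independently}{
draw $Y_i$ uniformly from $[0,1]$ and set $p_i=w_i(1-g(Y_i))$\;
independently of $Y_i$, put $i$ in $D$ with probability $1-\alpha$\;}
Let $\sigma$ list the agents by decreasing \emph{priority} $p_i$\;
Return the output of SDF on $\sigma$ and $D$\;
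\end{algorithm}

The priorities are distinct with probability $1$, and we assume this from now on.

\begin{theorem}\label{thm:truth}
Algorithm~\ref{alg:random} is Pareto optimal and $(\alpha,\eps)$-truthful, even if a lying agent may also understate his weight. For $(\alpha,\eps)=(1,0)$ it is universally truthful.
\end{theorem}
\begin{proof}
Pareto optimality follows from Observation~\ref{obs:opt} and Theorem~\ref{thm:po}. Fix $i$ and a set $U$ as in Definition~\ref{def:truth}. Let $P$ be the probability that $U\cap A_i\ne\emptyset$, given that SDF is run and $i$ states his true weight. This event does not depend on the list of $i$ and is independent of the event $i\in D$. By Lemma~\ref{lem:menu}(b), the truth yields an object of $U$ with probability at least $(1-q)\alpha P$.

Understating $w_i$ moves $i$ later without changing the order of the others. This can only enlarge $S(i)$, and so can only shrink $A_i$. By Lemma~\ref{lem:menu}(a), any lie therefore yields an object of $U$ with probability at most $(1-q)P+q$. Since $\alpha((1-q)P+q)-\eps=(1-q)\alpha P$, inequality \eqref{eq:truth} holds.

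For $(\alpha,\eps)=(1,0)$ we have $q=0$ and $D=\emptyset$, and the same argument applies to each fixed choice of the $Y_j$.
\end{proof}

\section{Analysis of the approximation ratio}
We first analyse the branch that runs SDF, and call its output $\mu$. Let $N^*$ be the set of agents matched in a fixed maximum weight matching. That matching shows that $\{f_i:i\in N^*\}$ is independent. Here we use the claim $f_i=(i,L(i))$ whether or not $i$ is flattened.

For $t\ge0$, let $S_t$ be the set of claims obtained by agents of priority greater than $t$. For $i\in N^*$ define
\[
\beta_i=\int_0^\infty\mathbf 1[f_i\in\spn(S_t)]\,dt,\qquad
\gamma_i=w_ig(Y_i)\,\mathbf 1[i\text{ is matched}]+\beta_i .
\]
These quantities take the place of the dual variables of \cite{DJK13}.

\begin{lemma}\label{lem:share}
In every execution, $w(\mu)\ge\sum_{i\in N^*}\gamma_i$.
\end{lemma}
\begin{proof}
By (S3), at most $|S_t|$ of the claims $f_i$, $i\in N^*$, lie in $\spn(S_t)$. Hence
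\[\sum_{i\in N^*}\beta_i\le\int_0^\infty|S_t|\,dt=\sum_{j\text{ matched}}p_j.\]
The lemma follows because $w_j=w_jg(Y_j)+p_j$ for every $j$.
\end{proof}

Now fix $i\in N^*$ and all random choices for the other agents. Let $S^{-i}_t$ be the analogue of $S_t$ in the execution without $i$. These sets shrink as $t$ grows, and are empty for large $t$. Define the threshold
\[t_i=\sup\big(\{0\}\cup\{t\ge0:f_i\in\spn(S^{-i}_t)\}\big).\]
It is finite, and it depends neither on $Y_i$ nor on whether $i\in D$.

\begin{lemma}[Dominance Lemma]\label{lem:dom}
If $p_i>t_i$, then $i$ is matched. If in addition $i\in D$, then $\beta_i\ge p_i$.
\end{lemma}
\begin{proof}
We have $S(i)=S^{-i}_{p_i}$ and $f_i\notin\spn(S^{-i}_{p_i})$. By (S2), $S(i)+f_i$ is independent, so $L(i)$ meets $A_i$ and $i$ is matched. If $i\in D$, the claim he obtains is $f_i$ itself. Then $f_i\in S_t$ for all $t<p_i$.
\end{proof}

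\begin{lemma}[Monotonicity Lemma]\label{lem:mono}
We always have $\beta_i\ge t_i$.
\end{lemma}
\begin{proof}
Follow the two executions in parallel, with current sets $S^{-i}$ and $S$. We show that $S^{-i}\subseteq\spn(S)$ throughout. The sets are equal before the turn of $i$, and that turn can only enlarge $S$.

Suppose that a later agent $j$ adds a claim $c$ to $S^{-i}$. By (S2) and (S1), all claims before $c$ in his sequence lie in $\spn(S^{-i})\subseteq\spn(S)$. They are therefore rejected in the execution with $i$ too. In that execution either $c$ is already spanned or $c$ is added, so the inclusion is preserved.

Hence $\spn(S_t^{-i})\subseteq\spn(S_t)$ for all $t$. For $0\le t<t_i$ the left-hand side contains $f_i$, and so $\beta_i\ge t_i$.
\end{proof}

\begin{lemma}\label{lem:feasible}
For every $i\in N^*$, $\E[\gamma_i]\ge(1-\alpha\zeta)w_i$.
\end{lemma}
\begin{proof}
Condition on the choices for the other agents. If $t_i\ge(1-\alpha\zeta)w_i$, then Lemma~\ref{lem:mono} suffices. Otherwise, by \eqref{eq:ode}, $t_i=w_i(1-g(\theta))$ for some $\theta\in(0,1]$.

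We always have $\beta_i\ge t_i$. If $Y_i=y<\theta$, then $p_i>t_i$ and $i$ is matched. In that case, with probability $1-\alpha$, we also have $\beta_i\ge p_i=t_i+w_i(g(\theta)-g(y))$. Therefore
\[
\frac{\E[\gamma_i]}{w_i}\ \ge\ 1-g(\theta)+\int_0^\theta\big(g(y)+(1-\alpha)(g(\theta)-g(y))\big)\,dy .
\]
The derivative of the right-hand side in $\theta$ is $g(\theta)-(1-(1-\alpha)\theta)g'(\theta)$, which is $0$ by \eqref{eq:ode}. So the right-hand side equals its value at $\theta=0$, namely $1-\alpha\zeta$.
\end{proof}

\begin{theorem}\label{thm:upper}
For weighted agents with ties, Algorithm~\ref{alg:random} returns a matching of expected weight at least $F(\alpha,\eps)\,w(I)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:share} and~\ref{lem:feasible}, $\E[w(\mu)]\ge(1-\alpha\zeta)w(I)$. Including the other branch gives the fraction $q+(1-q)(1-\alpha\zeta)=1-(\alpha-\eps)\zeta$.
\end{proof}

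The same proof covers capacities and other constraints on the objects. Suppose that a matroid on $N\times O$ is given by an independence oracle. Redefine a matching to be an independent set of acceptable pairs with at most one pair per agent.

\begin{corollary}\label{cor:matroid}
Theorems~\ref{thm:truth} and~\ref{thm:upper} hold under any such matroid constraint.
\end{corollary}
\begin{proof}
Call a set of claims independent if its claims $(i,C)$ can be represented by distinct pairs $(i,o)$, $o\in C$, that are independent in the given matroid. By a theorem of Perfect \cite{Pe69}, the subfamilies of a finite family of subsets of a matroid that have an independent system of distinct representatives again form a matroid. So (S1)--(S3) hold, and Observation~\ref{obs:opt} and the proofs in Sections~3--5 apply unchanged. The matching computations become weighted matroid intersection problems.
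\end{proof}

\section{Lower bounds}
In this section there are $n$ agents of weight $1$ and $n$ objects. We write $T_k$ for the strict list $o_1\succ\dots\succ o_k$, and put $r=1/\alpha$ and $F=F(\alpha,\eps)$.

\begin{theorem}\label{thm:lower}
Let $n\ge10(r+\ln n)$ and let $\phi$ be $(\alpha,\eps)$-truthful. There is an instance $I$ with $w(I)>0$, in which every list is empty or of the form $T_k$, such that
\[
\E[w(\phi(I))]\le\Big(F+\frac{135\sqrt{r+\ln n}}{n}\Big)\,w(I).
\]
It suffices that \eqref{eq:truth} holds when $L(i)=T_{k'}$, $L'(i)=T_k$ and $o=o_k$, for $k\le k'$.
\end{theorem}

\noindent{\bf The triangle instance.} A \emph{triangle} gives the lists $T_1,\dots,T_n$ to the agents in some order. We first show that triangles alone cannot prove Theorem~\ref{thm:lower}.

\begin{proposition}\label{prop:triangle}
Some $(1,0)$-truthful mechanism matches $n-\frac12$ agents in expectation on every triangle.
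\end{proposition}
\begin{proof}
Make an offer to agent $i$ only if the other lists are $T_1,\dots,T_n$ with one list $T_k$ missing. Offer him probability $\frac12$ of $o_k$ and, if $k>1$, probability $\frac12$ of $o_{k-1}$. He receives those shares that are on his list. The offer does not depend on his report, so \eqref{eq:truth} holds with $(\alpha,\eps)=(1,0)$.

On a triangle each object is offered at most twice, and the shares sum to $n-\frac12$. If three agents receive offers, then any two lists are distinct members of $\{T_1,\dots,T_n\}$, so the instance is a triangle. On any other instance, therefore, at most two agents receive offers. The matrix of shares is thus always doubly substochastic, and by the Birkhoff--von Neumann theorem it is a lottery over matchings.
\end{proof}

\noindent{\bf Preliminaries.} We now define the random instance. Put
\[R=5(r+\ln n),\qquad\delta=R/n\le\tfrac12,\qquad\rho=1-\delta,\qquad\tau(y)=\lceil\rho y\rceil .\]
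We call the elements of $[n]$ \emph{types}. For $Z\subseteq[n]$ and a bijection $\pi$ from types to agents, let $I(Z,\pi)$ be the instance in which agent $\pi(y)$ has the list $T_{\tau(y)}$ if $y\notin Z$, and the empty list if $y\in Z$. Types in $Z$ are \emph{absent} and the others are \emph{present}. We choose $\pi$ uniformly, and put each type in $Z$ independently with probability $\delta$.

Let $\ell=\lfloor(1-\zeta)n\rfloor$. A type is \emph{low} if it is at most $\ell$, and \emph{high} otherwise. Let $b(Z)$ be the number of high types in $Z$, and let
\[\Delta=\Delta(Z)=\max_{0\le k\le n}\big|\,|[k]\setminus Z|-\rho k\,\big| .\]

\begin{lemma}\label{lem:prelim}
We have $\E[\Delta]\le2\sqrt R$, $\Pr[b(Z)<r]\le1/n$, and $\E[w(I(Z,\pi))]\ge\rho n-\E[\Delta]$.
\end{lemma}
\begin{proof}
The sequence $|[k]\setminus Z|-\rho k$ is a martingale with final variance $n\delta\rho\le R$. Doob's $L^2$ inequality gives $\E[\Delta^2]\le4R$, and hence the first bound.

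There are at least $\zeta n\ge n/e$ high types, so $\E[e^{-b(Z)}]\le\exp(-(1-\frac1e)\frac Re)\le e^{-R/5}$. By Markov's inequality, $\Pr[b(Z)<r]\le e^{r-R/5}=1/n$.

If $y$ is the $j$th smallest present type, then $j\le\rho y+\Delta$, so $j-\lfloor\Delta\rfloor\le\tau(y)$. For each $j>\lfloor\Delta\rfloor$, give this type the object $o_{j-\lfloor\Delta\rfloor}$. This matches all but at most $\Delta$ of the present types.
\end{proof}

\noindent{\bf The incentive constraints.} For $y\in V\subseteq[n]$, let $u(V,y)$ be the probability, over $\pi$ and $\phi$, that agent $\pi(y)$ is unmatched in $I(V-y,\pi)$. For any function $d(V,y)$, any $Z$ and any low $z\in Z$, define
\[
(\Lambda d)(Z,z)=\sum_{y\notin Z,\ y<z}d(Z+y,y)\ +\ \alpha\sum_{y\notin Z,\ y>z}d(Z+y,z).
\]
This is linear in $d$, and it involves only values of $d$ whose second argument is low.

\begin{lemma}\label{lem:supply}
For every $Z$ and low $z\in Z$, $\ (\Lambda u)(Z,z)\ge(\alpha-\eps)\rho(n-z)-3\Delta-1$.
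\end{lemma}
\begin{proof}
Fix $Z$ and let $U=\{o_1,\dots,o_{\tau(z)}\}$. A present type $y<z$ receives an object of $U$ whenever he is matched. This has probability $1-u(Z+y,y)$.

Now let $y>z$ be present, and suppose that agent $\pi(y)$ reports $T_{\tau(z)}$ instead of $T_{\tau(y)}$. The reported instance is $I(Z+y-z,\pi')$, where $\pi'$ is $\pi$ with its values at $y$ and $z$ exchanged. The liar is agent $\pi'(z)$, and $\pi'$ is uniform. So the lie yields an object of $U$ with probability $1-u(Z+y,z)$. Averaging \eqref{eq:truth} over $\pi$, the truth yields one with probability at least $\alpha(1-u(Z+y,z))-\eps$.

All these probabilities sum to at most $|U|=\tau(z)$. Rearranging gives
\[(\Lambda u)(Z,z)\ge|\{y\notin Z:y<z\}|+(\alpha-\eps)\,|\{y\notin Z:y>z\}|-\tau(z).\]
The two cardinalities are at least $\rho z-\Delta$ and $\rho(n-z)-2\Delta$, and $\tau(z)\le\rho z+1$.
\end{proof}

We compare $u$ with a function for which these constraints are nearly tight. For $s\in[\zeta,1]$ let
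\[h(s)=\frac{s^{r-1}-\alpha}{1-\alpha}\quad\text{if }\alpha<1,\qquad h(s)=1+\ln s\quad\text{if }\alpha=1 .\]
Then $h$ increases from $h(\zeta)=0$ to $h(1)=1$, and $\alpha sh'(s)=(1-\alpha)h(s)+\alpha$. It follows that
\begin{equation}\label{eq:h}
\int_s^1h(x)\,dx+\alpha s\,h(s)=\alpha s,
\end{equation}
since the two sides agree at $s=1$ and have the same derivative. For low $y$ put $v(V,y)=v(y)=(1-q)\,h(1-y/n)$. This is nonincreasing in $y$ and lies in $[0,1]$.

\begin{lemma}\label{lem:reference}
For every $Z$ and low $z\in Z$, $\ (\Lambda v)(Z,z)\le(\alpha-\eps)\rho(n-z)+3\Delta$. Moreover, $\sum_{y\le\ell}v(y)\ge(\alpha-\eps)\zeta n-1$.
\end{lemma}
\begin{proof}
Let $s=1-z/n$. Summation by parts, and then monotonicity of $h$, give
\[\sum_{y\notin Z,\ y<z}v(y)\le\rho\sum_{y\le z}v(y)+\Delta\le\rho n(1-q)\int_s^1h(x)\,dx+\Delta .\]
The second term of $\Lambda v$ is at most $\alpha(\rho ns+2\Delta)v(z)\le\rho n(1-q)\alpha s\,h(s)+2\Delta$. Adding these and using \eqref{eq:h} gives the first claim, because $(1-q)\alpha=\alpha-\eps$.

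Since $h$ is monotone with values in $[0,1]$, we have $\sum_{y\le\ell}v(y)\ge n(1-q)\int_\zeta^1h(x)\,dx-1$. By \eqref{eq:h} at $s=\zeta$, the integral equals $\alpha\zeta$.
\end{proof}

\noindent{\bf The multipliers.} For integers $J\ge b\ge r-1$ let
\[Q(b,J)=\prod_{j=b+1}^J\Big(1-\frac rj\Big)\in[0,1],\]
so that $Q(b,b)=1$. Let $z\in Z$ be low, let $b=b(Z)$, and suppose that $z$ is the $J$th largest element of $Z$. Then $J>b$. If $b\ge r-1$, define
\[\lambda(Z,z)=\frac rJ\,Q(b,J-1)=Q(b,J-1)-Q(b,J).\]
Otherwise put $\lambda(Z,z)=0$. These numbers are nonnegative, and for each $Z$ they telescope to a sum of at most $1$. For low $y\in V$, define
\[
c(V,y)=\sum_{\text{low }z\in V,\ z>y}\lambda(V-y,z)\ +\ \alpha\sum_{y'\in V,\ y'>y}\lambda(V-y',y).
\]

\begin{lemma}\label{lem:identity}
For every function $d$, with expectations taken over $Z$,
\begin{equation}\label{eq:identity}
\E\sum_{\text{low }z\in Z}\lambda(Z,z)\,(\Lambda d)(Z,z)=\E\sum_{\text{low }y\notin Z}c(Z+y,y)\,d(Z+y,y).
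\end{equation}
Moreover, $0\le c(V,y)\le2$ always, and $c(V,y)=1$ whenever $b(V)\ge r$.
\end{lemma}
\begin{proof}
Fix $V$ and a low $y\in V$, and collect the coefficient of $d(V,y)$ on the left of \eqref{eq:identity}. The first sum in $\Lambda$ contributes when $Z=V-y$ and $z>y$. The second contributes when $z=y$ and $Z=V-y'$ for some $y'>y$. All these sets $Z$ have size $|V|-1$, and so have the same probability. The coefficient is therefore $\Pr[Z=V-y]\,c(V,y)$, which proves \eqref{eq:identity}.

Let $b=b(V)$ and $J=|\{y'\in V:y'>y\}|\ge b$. For each of these $J$ types $y'$, the type $y$ is the $J$th largest element of $V-y'$. So each term of the second sum in $c(V,y)$ is at most $r/J$. The first sum is at most $1$, and $\alpha r=1$. Hence $0\le c(V,y)\le2$.

Now let $b\ge r$. The first sum telescopes to $1-Q(b,J)$, so we must show that the second term of $c(V,y)$ equals $Q(b,J)$. Of the types $y'$, exactly $b$ are high and $J-b$ are low. If $J=b$, the second term is $\alpha b\cdot\frac rb\,Q(b-1,b-1)=1=Q(b,b)$. If $J>b$, then $Q(b-1,J-1)=(1-\frac rb)Q(b,J-1)$, and the second term is
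\[
\frac{(J-b)\,Q(b,J-1)+b\,Q(b-1,J-1)}{J}=\frac{J-r}{J}\,Q(b,J-1)=Q(b,J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=u-v$, so that $|d|\le1$. By Lemmas~\ref{lem:supply} and~\ref{lem:reference}, $(\Lambda d)(Z,z)\ge-6\Delta-1$. The left-hand side of \eqref{eq:identity} is therefore at least $-6\E[\Delta]-1$.

For low $y$ we have $b(Z+y)=b(Z)$. So replacing $c$ by $1$ on the right-hand side changes it by at most $n\Pr[b(Z)<r]\le1$. Hence
\[
\E\sum_{\text{low }y\notin Z}u(Z+y,y)\ \ge\ \rho\sum_{y\le\ell}v(y)-6\E[\Delta]-2\ \ge\ (\alpha-\eps)\zeta\rho n-6\E[\Delta]-3 .
\]
The left-hand side is the expected number of present low types that are unmatched. The expected number of present types is $\rho n$. Writing $I=I(Z,\pi)$ and using Lemma~\ref{lem:prelim}, we obtain
\[
\E[w(\phi(I))]\le F\rho n+6\E[\Delta]+3\le F\,\E[w(I)]+14\sqrt R+3 .
\]

The hypothesis on $n$ gives $n\ge10$, and then $n\ge10(1+\ln10)>32$. Consequently $\sqrt R\ge3$ and $\E[w(I)]\ge n/2-2\sqrt{n/2}\ge n/4$. Thus
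\[\E[w(\phi(I))]\le\big(F+60\sqrt R/n\big)\,\E[w(I)].\]
Some instance in the support with $w(I)>0$ satisfies the same inequality, and $60\sqrt5<135$. Only the lies named in the theorem were used, in Lemma~\ref{lem:supply}.
\end{proof}

Letting $n$ grow, and using Theorems~\ref{thm:truth} and~\ref{thm:upper}, we obtain the following.

\begin{corollary}\label{cor:open}
The best approximation ratio of an $(\alpha,\eps)$-truthful mechanism for HA is $1/F(\alpha,\eps)$. The best ratio of a universally truthful mechanism is $\frac{e}{e-1}$. Both statements hold with or without Pareto optimality, ties and weights.
\end{corollary}

\section{Conclusion}
The worst-case cost of truthfulness in HA is now known for every multiplicative and additive relaxation. Pareto optimality, ties, weights and matroid constraints add nothing to this cost.

Two finer questions remain open. First, with $n$ agents the best truthful guarantee lies between $1-\frac1e$ and $1-\frac1e+O(\sqrt{\log n}/n)$, and we do not know whether the factor $\sqrt{\log n}$ is needed. The mechanism of Proposition~\ref{prop:triangle} is not Pareto optimal, so triangles might still give a sharper bound for Pareto optimal mechanisms. Second, our hard instances have long lists. It would be interesting to find the optimal ratio when each list has a bounded number of indifference classes.

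\begin{thebibliography}{99}
\bibitem{AS98} A.~Abdulkadiro\u{g}lu and T.~S\"onmez. Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica} 66, 1998.
\bibitem{ABT20} M.~O. Afacan, I.~B\'o and B.~Turhan. Assignment maximization. arXiv:2012.01011.
\bibitem{AGKM11} G.~Aggarwal, G.~Goel, C.~Karande and A.~Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. \emph{SODA}, 2011.
\bibitem{AB19} E.~Azevedo and E.~Budish. Strategy-proofness in the large. \emph{Review of Economic Studies} 86, 2019.
\bibitem{Ba20} S.~Bade. Random serial dictatorship: the one and only. \emph{Mathematics of Operations Research} 45, 2020.
\bibitem{BE26} C.~Basteck and L.~Ehlers. Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261.
\bibitem{BM04} A.~Bogomolnaia and H.~Moulin. Random matching under dichotomous preferences. \emph{Econometrica} 72, 2004.
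\bibitem{BM15} A.~Bogomolnaia and H.~Moulin. Size versus fairness in the assignment problem. \emph{Games and Economic Behavior} 90, 2015.
\bibitem{CESY12} I.~Caragiannis, E.~Elkind, M.~Szegedy and L.~Yu. Mechanism design: from partial to probabilistic verification. \emph{EC}, 2012.
\bibitem{CDZ11} N.~Chen, X.~Deng and J.~Zhang. How profitable are strategic behaviors in a market? \emph{ESA}, 2011.
\bibitem{DJK13} N.~Devanur, K.~Jain and R.~Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. \emph{SODA}, 2013.
\bibitem{EF65} J.~Edmonds and D.~R. Fulkerson. Transversals and matroid partition. \emph{Journal of Research of the National Bureau of Standards} 69B, 1965.
\bibitem{HJPSZ24} D.~Hathcock, B.~Jin, K.~Patton, S.~Sarkar and M.~Zlatin. The online submodular assignment problem. arXiv:2401.06981.
\bibitem{KVV90} R.~Karp, U.~Vazirani and V.~Vazirani. An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.
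\bibitem{KMRZ} P.~Krysta, D.~Manlove, B.~Rastegari and J.~Zhang. Size versus truthfulness in the House Allocation problem. arXiv:1404.5245; preliminary version in \emph{EC}, 2014.
\bibitem{KZ16} P.~Krysta and J.~Zhang. House markets with matroid and knapsack constraints. \emph{ICALP}, 2016.
\bibitem{MS13} T.~Mennle and S.~Seuken. Hybrid mechanisms: trading off strategyproofness and efficiency of random assignment mechanisms. arXiv:1303.2558.
\bibitem{No20} S.~Noda. Size versus truncation robustness in the assignment problem. \emph{Journal of Mathematical Economics} 87, 2020.
\bibitem{No23} S.~Noda. A planner-optimal matching mechanism and its incentive compatibility in a restricted domain. \emph{Games and Economic Behavior} 141, 2023.
\bibitem{Pe69} H.~Perfect. Independence spaces and combinatorial problems. \emph{Proceedings of the London Mathematical Society} 19, 1969.
\bibitem{Sv94} L.-G. Svensson. Queue allocation of indivisible goods. \emph{Social Choice and Welfare} 11, 1994.
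\bibitem{WWZ20} Z.~Wang, Z.~Wei and J.~Zhang. Bounded incentives in manipulating the probabilistic serial rule. arXiv:2001.10640.
\end{thebibliography}
\end{document}
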